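# No matching prior for roots near unity, with application to Bayesian autoregressions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that no prior reconciles Bayesian and classical inference on an autoregressive root near unity. The prior may be improper, may have atoms, and may depend on the sample size and the nominal level. At any fixed level, one tail error of the credible interval exceeds its nominal value at some local-to-unity root, by an amount that does not vanish with the sample size. If coverage is required only at nonexplosive roots, no prior is probability matching, even up to a factor smaller than two. The main tool is a relation between coverage errors and the Bayes risks of one-sided tests. We apply the results to impulse responses and to higher-order autoregressions.

**Keywords:** unit roots, probability matching priors, credible intervals, local-to-unity asymptotics, Bayes risk, impulse responses.

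## 1 Introduction

Bayesian autoregressions are usually estimated in levels, and their credible intervals are often read as confidence intervals. The Bernstein–von Mises theorem supports this reading at stable roots. It fails near a unit root, where the likelihood keeps its Gaussian shape but the least squares estimator is not Gaussian (Sims, 1988; Sims and Uhlig, 1991). Phillips (1991) attributed the disagreement to the flat prior and proposed Jeffreys' prior instead. Later work examined the coverage of these and other priors (Stock, 1991a; Berger and Yang, 1994). This leaves open whether *some* prior removes the disagreement.

We answer this question in the negative, in the model of Sims and Uhlig (1991). The only restriction on the prior is that the posterior exists. We obtain three results.

*Validity at fixed levels.* No prior makes both endpoints of a credible interval valid one-sided confidence bounds at all local-to-unity roots, even if conservative bounds are accepted. This covers the usual 68%, 90% and 95% equal-tailed intervals. Classical intervals that invert one-sided tests do control both tails (Andrews, 1993; Stock, 1991b; Hansen, 1999; Mikusheva, 2007).

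*Matching at nonexplosive roots.* Consider the ratio of the actual to the nominal error of the upper credible bound, as the nominal error shrinks. For every prior, this ratio either vanishes at all sufficiently negative local parameters or has supremum at least two over them. The flat prior attains the constant two.

*Nuisance parameters.* Both results have counterparts in autoregressions of any order with unknown variance, provided the posterior concentrates at the usual rates.

The literature on matching priors goes back to Lindley (1958), who treated models with a one-dimensional sufficient statistic, and Welch and Peers (1963), who expanded coverage for smooth priors in regular models. See also Datta and Mukerjee (2004), Fraser (2011) and, for selection models, Rasines and Young (2023). These results do not cover arbitrary priors in the unit root problem, and they do not exclude conservative bounds. Larsson (2023) asks which prior reproduces a confidence distribution for the autoregressive root, and studies flat priors with a spike at one.

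The closest general results point in the opposite direction. Müller and Norets (2016) show that priors inducing two-sided coverage exist on finite parameter spaces, and they consider nonstandard problems including unit roots. Duanmu, Roy and Smith (2023) extend existence to compact spaces for suitably continuous credible regions. To our knowledge, ours is the first proof that no prior controls the two tails separately near a unit root.

Section 2 describes the model, Section 3 states the main results, Section 4 gives applications, and Section 5 concludes. Proofs are in the Appendix, and two auxiliary lemmas are in the Supplementary Appendix.

## 2 Local-to-unity model

### 2.1 Allowing for arbitrary priors

We observe
$$y_t=\rho y_{t-1}+\varepsilon_t,\qquad y_0=0,\qquad \varepsilon_t\sim \text{i.i.d. }N(0,1),\qquad t=1,\dots,T.$$
Write $\rho=1+\theta/T$, $S_T=T^{-1}\sum y_{t-1}\Delta y_t$ and $J_T=T^{-2}\sum y_{t-1}^2$. The likelihood ratio against $\theta=0$ is $L_\theta(S_T,J_T)$, where
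$$L_\theta(s,j)=\exp(\theta s-\theta^2j/2).$$

**Assumption 1.** The prior $\Pi$ is a nonzero Borel measure on $\mathbb R$ with $\int e^{-\epsilon\theta^2}\Pi(d\theta)<\infty$ for every $\epsilon>0$.

For $T\ge2$, this is equivalent to the posterior being proper almost surely. It admits all proper priors, the flat prior and Jeffreys' prior. From now on, a prior means a measure satisfying Assumption 1.

In the limit experiment (Phillips, 1987), $P_\theta$ is the law of the solution of $dX_r=\theta X_r\,dr+dW_r$ on $[0,1]$ with $X_0=0$. Put
$$X=X_1,\qquad S=(X^2-1)/2,\qquad J=\int_0^1X_r^2\,dr .$$
Then $dP_\theta/dP_0=L_\theta(S,J)$. The posterior $\Pi(\cdot\mid s,j)$ is thus the same function of the sufficient statistics in the sample and in the limit.

### 2.2 Tail errors of credible intervals

A closed credible interval with nominal tail probabilities $\alpha$ and $\beta$ retains $c$ if the posterior gives mass at least $\alpha$ to $\{\theta\le c\}$ and at least $\beta$ to $\{\theta\ge c\}$. Its two tail errors at the true value $c$ are
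$$\ell(c,\alpha)=P_c\{\Pi(\theta\le c\mid S,J)<\alpha\},\qquad r(c,\beta)=P_c\{\Pi(\theta\ge c\mid S,J)<\beta\}.$$
We write $\ell_T$ and $r_T$ for their finite-sample versions. A prior is *probability matching* if these errors equal their nominal values at all levels.

**Example 1.** Under the flat prior, $r(0,\beta)$ is the Dickey–Fuller distribution function of the $t$-ratio, evaluated at $\Phi^{-1}(\beta)$. The 5% point of that distribution is about $-1.95$. So the upper end of a 95% credible interval falls below a true unit root about twice as often as it should. ∎

## 3 Coverage of credible intervals

### 3.1 Coverage errors and Bayes risks

Let $m=\int L_\theta\,\Pi(d\theta)$, and let $m_{\le c}$, $m_{>c}$ and so on denote this integral over the indicated sets. Put $F_c=m_{\le c}/m$ and $F_{c-}=m_{<c}/m$. For a level $t\in(0,1)$ and an event $G$, define
$$R_t^G(c)=E_0\big[1_G\min\{(1-t)m_{\le c},\;t\,m_{>c}\}\big].$$
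We drop $G$ when it is the whole sample space. Then $R_t(c)$ is the Bayes risk, possibly infinite, of deciding between $\theta\le c$ and $\theta>c$ with losses $1-t$ and $t$.

Fix $0<u<v<1$, and consider the validity condition
$$\ell(c,u)\le u\quad\text{and}\quad r(c,1-v)\le1-v\quad\text{for all $c$ in a dense subset of }\mathbb R. \tag{V}$$

**Lemma 1.** *Suppose (V) holds. Then $P_c(F_c\ge u)\ge1-u$ and $P_c(F_c\le v)\ge v$ for every $c$. Moreover, for $c<c'$ and any event $G$,*
$$R_v(c)\le R_v(c'),\qquad R_u^G(c')\le R_u^G(c)+\int_{(c,c']}P_\theta(G^c)\,\Pi(d\theta).$$

*Proof.* See Appendix A.1.

Averaging coverage against a prior is a familiar device (Stein, 1985; Datta and Mukerjee, 2004). Lemma 1 uses it to turn validity into monotonicity: $R_v$ rises and $R_u$ falls as the cutoff moves to the right.

### 3.2 Validity at fixed levels

**Theorem 1.** *No prior satisfies (V). Consequently, for any $\alpha,\beta>0$ with $\alpha+\beta<1$, there are $\delta>0$, $K<\infty$ and $T_0$ such that, for every $T\ge T_0$ and every prior,*
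$$\sup_{|c|\le K}\max\{\ell_T(c,\alpha)-\alpha,\;r_T(c,\beta)-\beta\}\ge\delta .$$

*Proof.* See Appendix A.2.

Write $z_t=\Phi^{-1}(t)$ and $\phi_t=\phi(z_t)$, where $\phi$ is the standard normal density. The proof studies
$$D(c)=R_v(c)/\phi_v-R_u(c)/\phi_u,$$
which vanishes in a normal location model with a flat prior. Under (V), $D$ is nondecreasing. We show that its limit on the explosive side is at most zero, while the skewness of the experiment makes it positive somewhere on the stationary side.

### 3.3 Matching at nonexplosive roots

Theorem 1 asks for coverage at mildly explosive roots as well. The next result asks for it only at $c\le0$, although the prior may still charge explosive values. Let
$$\Gamma(c)=\limsup_{\beta\downarrow0}\ r(c,\beta)/\beta .$$

**Theorem 2.** *For every prior, one of the following holds:*

1. *$\Gamma(c)=0$ for all sufficiently negative $c$;*
2. *$\limsup_{c\to-\infty,\,c\in\mathcal C}\Gamma(c)\ge2$ for every dense set $\mathcal C\subset\mathbb R$.*

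*For the flat prior, $\Gamma(c)=2$ for all $c\le0$.*

*Proof.* See Appendix A.3.

The value two for the flat prior at $c=0$ is the known tail behavior of the Dickey–Fuller $t$-ratio (Abadir, 1995). Theorem 2 shows that no prior lowers this constant without making the bound infinitely conservative in the extreme tail.

**Corollary 1.** *Let $0<\kappa\le K$. Suppose that, for some sequence of priors $\Pi_T$, all limit points of $\ell_T(c,\alpha)$ and $r_T(c,\alpha)$ lie in $[\kappa\alpha,K\alpha]$ whenever $c\le0$ and $\alpha<1/2$. Then $K\ge2$. In particular, no sequence of priors is asymptotically probability matching on $c\le0$.*

*Proof.* Lemma B.2 gives a limit prior with $\kappa\le\Gamma(c)\le K$ for all but countably many $c\le0$. Apply Theorem 2. ∎

## 4 Applications

### 4.1 Impulse responses

At an odd horizon $H$, the impulse response $\rho^H$ is strictly increasing in $\rho$. Its credible bounds therefore have the same tail errors as those for $\rho$. Theorem 1 and Corollary 1 apply unchanged, including when $H$ grows with $T$.

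### 4.2 Higher-order autoregressions with unknown variance

Consider a sequence of models with local parameters $(\theta,h)\in\mathbb R\times\mathbb R^d$ and joint priors $\Pi_T$.

**Assumption 2.** Under $(\theta,h)=(0,0)$:

1. The log likelihood ratio is $\theta S_T-\theta^2J_T/2+h'V_T-|h|^2/2+o_p(1)$, uniformly on compact sets. Here $(S_T,J_T,V_T)$ converges in law to $(S,J,V)$, where $(S,J)$ has its $P_0$ law and $V\sim N(0,I_d)$ is independent of it.
2. The posterior probability of $\{|(\theta,h)|>M_T\}$ is $o_p(1)$ whenever $M_T\to\infty$.

Part 1 holds for the Gaussian model $(1-\rho L)A(L)y_t=\sigma\varepsilon_t$ with zero presample values and stable $A(L)$. There $h$ is a normalized $\sqrt T$-deviation of $\sigma$ and the coefficients of $A$ (Chan and Wei, 1988; Jeganathan, 1995). Part 2 says that the posterior shrinks at the local rates. Let $\ell_T(c,h,\alpha)$ and $r_T(c,h,\beta)$ be the tail errors of the marginal posterior of $\theta$.

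**Theorem 3.** *Suppose Assumption 2 holds and $\alpha+\beta<1$.*

*(a) Suppose the nuisance parameters are a priori independent of $\theta$, with a fixed density that is continuous and positive at the true value. Then, for some $c$,*
$$\limsup_T\ \max\{\ell_T(c,0,\alpha)-\alpha,\;r_T(c,0,\beta)-\beta\}>0.$$

*(b) For arbitrary joint priors, we cannot have $\ell_T(c,h,\alpha)\to\alpha$ and $r_T(c,h,\beta)\to\beta$ for all $(c,h)$. Nor can we have $r_T(c,h,b)\to b$ for all $c\le0$, all $h$ and all $b\in(0,1)$.*

*Proof.* See Appendix A.4.

## 5 Conclusion

The disagreement between Bayesian and classical inference near a unit root cannot be removed by the choice of prior. At any fixed level, some tail error is too large, and exact matching fails even when only nonexplosive roots are considered.

Our results have limits. The constant $\delta$ in Theorem 1 is not explicit and may be small. We do not exclude priors that achieve two-sided coverage by trading one tail against the other, or priors that are conservative in both tails on $c\le0$ alone. Models with estimated drifts, trends or cointegrating vectors have different limit experiments and are not covered.

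# Appendix

## A Proofs of the main results

The letter $C$ denotes a constant that may change between occurrences and may depend on the prior and the levels. We use the notation $a=(1+X^2)/2$, $\Lambda=a/J$, $Z$, $H$ and $\lambda_0$ of Lemma B.1. By Pinsker's inequality,
$$\|P_\theta-P_c\|_{TV}\le\tfrac12|\theta-c|\sqrt{E_cJ},\qquad E_cJ\le\begin{cases}e^{2c}/(4c^2),&c>0,\\ 1/(2|c|),&c<0.\end{cases}\tag{A.1}$$

### A.1 Proof of Lemma 1, monotonicity of the risks

For $c<\theta$ we have $\{F_{\theta-}<u\}\subset\{F_c<u\}$. For $c>\theta$ we have $\{F_\theta>v\}\subset\{1-F_{c-}<1-v\}$. Letting $c\to\theta$ through the dense set and using (A.1) gives, for every $\theta$,
$$P_\theta(F_{\theta-}<u)\le u,\qquad P_\theta(F_\theta\le v)\ge v .\tag{A.2}$$
This proves the first claim.

The minimum in the definition of $R_t$ equals $m\{\min(F_c,t)-tF_c\}$. Its increment from $c$ to $c'$ is $m\int_{F_c}^{F_{c'}}(1\{w<t\}-t)\,dw$. By the quantile transform, this lies between
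$$\int_{(c,c']}(1\{F_\theta\le t\}-t)L_\theta\,\Pi(d\theta)\quad\text{and}\quad\int_{(c,c']}(1\{F_{\theta-}<t\}-t)L_\theta\,\Pi(d\theta).$$
Both are $P_0$-integrable, since $\Pi((c,c'])<\infty$. Take expectations of the lower bound with $t=v$, and of the upper bound times $1_G$ with $t=u$. Then apply (A.2). ∎

### A.2 Proof of Theorem 1, no valid prior

The finite-sample statement follows from the first one. If it failed, there would be $T_n\ge n$ and priors whose errors exceed the nominal values by less than $1/n$ on $|c|\le n$. Lemma B.2 would then give a prior satisfying (V) with $u=\alpha$ and $v=1-\beta$.

So suppose that $\Pi$ satisfies (V). Then it charges both sides of every point, so $R_t(c)>0$.

Let $\varrho_t(w)=tw_++(1-t)w_-$ be the check loss. For standard normal $N$, $\min_sE\varrho_t(N-s)=\phi_t$, attained at $s=z_t$. Let a superscript $I$ denote projection on a compact interval $I$. An estimator $q$ defines the tests that choose $\theta>c$ when $q>c$, and the posterior $t$-quantile defines the Bayes tests. Integrating over $c$ gives
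$$\int_IR_t^G(c)\,dc=\min_q\int E_\theta\big[1_G\,\varrho_t(\theta^I-q^I)\big]\,\Pi(d\theta).\tag{A.3}$$
On $\theta>0$, define $\nu(d\theta)=e^{-\theta}\Pi(d\theta)$ and $\nu_k=\nu((k,k+1])$. Put $\gamma=\sqrt{8/\pi}$.

**Step 1. A lower bound for the risk at explosive cutoffs.** Let $G_1=\{J>1\}$. For $\theta\le0$ we have $P_\theta(G_1)\le e^{|\theta|/2-\theta^2/2}$. Hence $R_u^{G_1}(0)<\infty$. By Lemma 1, $\bar R_k=\sup_{k\le c\le k+1}R_u^{G_1}(c)$ is finite for $k\ge0$. We claim that, as $k\to\infty$,
$$\gamma\phi_u\,k^2\nu_k\le(1+o(1))\,\bar R_k.\tag{A.4}$$
We may assume $\nu_k>\bar R_k/k^3$, since otherwise the claim is immediate.

On $\{F_c\ge u\}$, the minimum in $R_u$ equals $u\,m_{>c}$. So Lemma 1, (A.1) and (B.4) give, for $c\in[k,k+1]$,
$$\bar R_k\ge u\int_{(c,c+e^{-k}]}P_\theta(F_c\ge u,\,J>1)\,\Pi(d\theta)\ge C^{-1}\Pi((c,c+e^{-k}]).$$
Let $\bar\nu$ be $\nu$ restricted to $(k,k+1]$ and normalized to mass one. Let $f_n$ be the density obtained by averaging $\bar\nu$ over dyadic cells of length $2^{-n}$. The last display gives $f_n\le Ck^3$ for $n\le k/\log2$.

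We now use an entropy argument across scales, a standard tool in fractal geometry (see, for example, Hochman, 2014). The entropies $e_n=\int f_n\log f_n$ are nondecreasing and lie in $[0,\log(Ck^3)]$. Pinsker's inequality gives $\|f_{n+d}-f_{n-d}\|_1^2\le2(e_{n+d}-e_{n-d})$. By Cauchy–Schwarz, for fixed $d$,
$$\sum_{d\le n\le k/\log 2-d}\|f_{n+d}-f_{n-d}\|_1=O(\sqrt{k\log k})=o(k).\tag{A.5}$$

Fix a small $\epsilon>0$, a large $K$, and $d$ with $2^d>2K$. Restrict $x$ to $e^{\epsilon k}\le|x|\le e^{(1-\epsilon)k}$. Put $\sigma_x=\sqrt{k/a}$, and define $n=n(x)$ by $2^{-n-1}<\sigma_x\le2^{-n}$. For large $k$, these $n$ lie in the range of (A.5).

Suppose $\theta\in(k,k+1]$ and $|\lambda-\theta|\le K\sigma_x$. Then $J>1$, and (B.1) gives, uniformly,
$$p_\theta(x,\lambda)=(1+o(1))\,e^{-\theta}\sqrt{k/\pi}\;\sigma_x^{-1}\phi\big((\theta-\lambda)/\sigma_x\big).$$
Let $q$ attain (A.3) for $t=u$ and $I=[k,k+1]$. Put $\phi^K=(\phi-\phi(K))_+$ and
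$$B_x(\theta)=\int\min\Big\{\varrho_u\Big(\frac{\theta-q^I(x,\lambda)}{\sigma_x}\Big),K\Big\}\,\phi^K\Big(\frac{\theta-\lambda}{\sigma_x}\Big)\frac{d\lambda}{\sigma_x}.$$
Then (A.3) implies
$$\bar R_k\ge(1-o(1))\sqrt{k/\pi}\;\nu_k\int\sigma_x\Big(\int B_x\,d\bar\nu\Big)dx .\tag{A.6}$$

The function $B_x$ is bounded by $K$ and is Lipschitz with constant $(1+K)/\sigma_x$. So we may replace $\bar\nu$ by $f_{n+d}$ at cost $(1+K)2^{1-d}$, and then by $f_{n-d}$ at cost $K\|f_{n+d}-f_{n-d}\|_1$.

The density $f_{n-d}$ is constant on cells of length at least $2^d\sigma_x$. Integrate over $\theta$ first, keeping only those $\lambda$ at distance at least $K\sigma_x$ from the ends of their cell. This gives
$$\int B_xf_{n-d}\ge(1-2K2^{-d})\,\omega_K,\qquad\omega_K=\inf_s\int\min\{\varrho_u(z-s),K\}\,\phi^K(z)\,dz,$$
and $\omega_K\to\phi_u$ as $K\to\infty$.

Finally, $\int\sigma_x\,dx=(1+o(1))\,2\sqrt{2k}\,(1-2\epsilon)k$, and each value of $n$ contributes at most $C\sqrt k$ to this integral. By (A.5), the $L^1$ costs are negligible in (A.6). Letting $k\to\infty$, $d\to\infty$, $K\to\infty$ and $\epsilon\to0$, in this order, proves (A.4).

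**Step 2. The risks are bounded.** Put
$$A_k=R_u^{G_1}(0)+\int_{(0,k]}P_\theta(J\le1)\,\Pi(d\theta).$$
Lemma 1 gives $\bar R_k\le A_{k+1}$. By (B.4) and (A.4), $A_{k+1}\le A_k+Ck\nu_k\le A_k+CA_{k+1}/k$. So $A_k$ and $\nu_k$ grow at most polynomially.

Next we bound the prior on the stationary side. Under $P_{-k}$, the variables $(\Lambda-k)/\sqrt k$ and $kX^2$ are tight, and $P_{-k}(F_{-k}\le v)\ge v$. So for every large $k$ there is a data point with $|\lambda-k|\le C\sqrt k$, $kx^2\le C$ and $F_{-k}\le v$. At this point, (B.1) turns $(1-v)m_{\le-k}\le v\,m_{>-k}$ into
$$\Pi([-k-\sqrt k,-k])\le C\{\Pi((-k,0])+k^C\}.$$
Iterating gives $\Pi([-k,0])\le e^{C\sqrt k}$.

Now let $G_2=\{J>1\}\cup\{|X|>1\}$. For $\theta<0$ we have $P_\theta(|X|>1)\le2e^{\theta}$. Hence
$$\int_{\theta\le0}P_\theta(G_2)\,\Pi(d\theta)<\infty,\tag{A.7}$$
and $R_u^{G_2}(0)<\infty$. Put
$$A_k'=R_u^{G_2}(0)+\int_{(0,k]}P_\theta(|X|\le1)\,\Pi(d\theta).$$
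Since $G_1\subset G_2$, again $\bar R_k\le A'_{k+1}$. This time (B.4) and (A.4) give $A'_{k+1}\le A'_k+Ck^{-3/2}A'_{k+1}$. So $A'_k$ is bounded, and therefore
$$\nu_k\le Ck^{-2},\qquad 0\le R_t(c)-R_t^{G_2}(c)\le\int_{\theta>c}P_\theta(|X|\le1)\,\Pi(d\theta)\le Cc^{-1/2}\tag{A.8}$$
for $k,c\ge1$.

Thus $R_u$ is finite at positive cutoffs. By Lemma 1, $R_u$ is nonincreasing and $R_v$ is nondecreasing. Each is at most a constant multiple of the other, so both are bounded on $\mathbb R$.

**Step 3. $D\le0$ everywhere.** Take $q=\Lambda+z_v\sqrt{\Lambda/a}$ on $\{\Lambda\ge\lambda_0\}$, and $q=0$ elsewhere. By Lemma B.1, as $\theta\to\infty$,
$$e^{\theta}E_\theta\varrho_v(\theta-q)=o(1)+\iint_{\lambda\ge\lambda_0}\frac{\lambda}{\sqrt{\pi a}}\,H\,\frac{2\lambda}{\lambda+\theta}\,\varrho_v(-z-z_v)\,\phi(z)\,dz\,dx .$$
Here $H\le C$ and $\lambda\le\theta(1+\sqrt2|z|)^2$. Fix $\epsilon>0$ and split the range of $x$ into three parts.

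- For $|x|\le e^{(1-\epsilon)\theta}$, dominated convergence shows that the inner integral is $(1+o(1))\theta\phi_v/\sqrt{\pi a}$, uniformly in $x$. This part contributes at most $(1+o(1))\gamma\phi_v\theta^2$.
- The part $e^{(1-\epsilon)\theta}<|x|\le e^{(1+\epsilon)\theta}$ contributes at most $C\epsilon\theta^2$.
- For larger $|x|$, either $|z|>|x|^{1/2}$, or $\lambda\le\theta+1$ and $H\le C\exp(-x^2e^{-2\theta-2})$. Both cases contribute $o(1)$.

Hence
$$E_\theta\varrho_v(\theta-q)\le(1+o(1))\,\gamma\phi_v\,\theta^2e^{-\theta}.\tag{A.9}$$

Use this $q$ in (A.3) with $t=v$, $G=G_2$ and $I=[0,n]$. Fix $\epsilon>0$ and a large $k_0$, and split the range of $\theta$.

- For $\theta\le k_0$, the loss is at most $k_0+\min(q_+,n)$. By (A.7) and dominated convergence, this part contributes $o(n)$.
- For $k_0<\theta\le(1+\epsilon)n$, projection does not increase the loss. By (A.9), (A.4) and $\bar R_k\le R_u(k)$, this part contributes at most $(1+\epsilon)^2nR_u(\infty)\phi_v/\phi_u+o(n)$.
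- For $\theta>(1+\epsilon)n$, the loss is at most $n1\{q<n\}$. If $q<n$ and $n$ is large, then $\Lambda\le\theta/(1+\epsilon/2)$. So either $\Lambda<\lambda_0$ or $Z^2\ge a\theta/C_\epsilon$. By Lemma B.1, this has probability at most $C_\epsilon e^{-\theta-\theta/C_\epsilon}$, and this part contributes $o(1)$.

By (A.8), the left side of (A.3) is $nR_v(\infty)+o(n)$. Thus $R_v(\infty)/\phi_v\le R_u(\infty)/\phi_u$. Since $D$ is nondecreasing, $D\le0$ everywhere.

**Step 4. A one-dimensional approximation at stationary cutoffs.** Write $c=-\tau^2/2$. For $\theta\le0$ write $\theta=-\eta^2/2$, and let $\mu$ be the image of $\Pi$ in the coordinate $\eta\ge0$. Then $\theta\le c$ means $\eta\ge\tau$.

By Lemma 1 and (A.1), $P_\theta(F_c\le v)\ge v/2$ when $\tau\ge1$ and $\eta\in[\tau,\tau+v/2]$. Also $R_v(c)\ge(1-v)\int_{\theta\le c}P_\theta(F_c\le v)\,\Pi(d\theta)$, and $R_v$ is bounded. Therefore
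$$\sup_{\tau\ge0}\mu([\tau,\tau+1])\le C.\tag{A.10}$$

On $\{|X|\le1/2\}$, set $Y=\sqrt{(1-X^2)/J}$ and $\xi=XY$. Changing variables in (B.1), the density of $(Y,\xi)$ under $\eta$ on $\{\Lambda\ge\lambda_0\}$ is
$$\frac{(1+x^2)^{3/2}}{2\pi(1-x^2)}\,H\exp\Big\{-\frac{(1-x^2)\zeta^2}{2}-\frac{\xi^2}{2(1-x^2)}\Big\},\qquad\zeta=\frac{y^2-\eta^2}{2y},\quad x=\frac\xi y .\tag{A.11}$$
Since $|\zeta|\ge|y-\eta|/2$, this is at most $C\phi(\xi)e^{-(y-\eta)^2/16}$.

Let $f_\eta(y)=\phi(\zeta)$. This is a probability density on $y>0$; call its law $Q_\eta$. The ratio $f_\eta(y)/f_\tau(y)$ increases in $y$ when $\eta>\tau$. Define
$$M_\le(y)=\int_{\eta\ge\tau}f_\eta(y)\,\mu(d\eta),\qquad M_>(y)=\int_{\eta<\tau}f_\eta(y)\,\mu(d\eta),$$
$$R_t^\circ(\tau)=\int\min\{(1-t)M_\le,\;tM_>\}\,dy .$$

Consider the window $\mathcal W=\{|X|\le\tau^{-1}\log\tau,\ |Y-\tau|\le\log\tau\}$. On $\mathcal W$, (A.11) differs from $\phi(\xi)f_\eta(y)$ by at most $C\tau^{-7/4}\phi(\xi)e^{-(y-\eta)^2/16}$. For the explosive values, (B.1) and (A.8) give
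$$\int_{\theta>0}p_\theta(x,\lambda)\,\Pi(d\theta)\le C\lambda^{-3/2}\qquad(|x|\le1,\ \lambda\ge\lambda_0).\tag{A.12}$$
So on $\mathcal W$ the measures $m_{\le c}\,dP_0$ and $m_{>c}\,dP_0$ have respective densities
$$\phi(\xi)\{M_\le(y)+O(\tau^{-7/4})\}\quad\text{and}\quad\phi(\xi)\{M_>(y)+O(\tau^{-7/4})\}+O(\tau^{-3}).\tag{A.13}$$

Outside $\mathcal W$, bound the minimum in $R_t$ by $m_{>c}$ on $\{|X|\le\tau^{-1}\log\tau,\ Y>\tau+\log\tau\}$, and by $m_{\le c}$ elsewhere. On the first set $\Lambda\ge\tau^2/2$, so by (A.12) the explosive values contribute $O(\tau^{-2}\log\tau)$.

All other contributions are smaller than any power of $1/\tau$. This follows from (A.10), the Gaussian bound on (A.11), the bound on $P_\theta(\Lambda<\lambda_0)$, and the fact that $X$ is centered normal with variance at most $\eta^{-2}$. The same holds for the part of $R_t^\circ$ with $|y-\tau|>\log\tau$. Hence
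$$R_t(c)=R_t^\circ(\tau)+O(\tau^{-3/2}).\tag{A.14}$$

For $c\le0$ we have $R_u(c)\ge R_u(0)>0$. On the other hand, splitting the integral at $y=\tau$ gives $R_u^\circ(\tau)\le C\int e^{-(\eta-\tau)^2/8}\mu(d\eta)$. With (A.10), this yields $\mu([\tau-C,\tau+C])\ge1/C$ for all large $\tau$. Writing $M=M_\le+M_>$, we conclude that
$$C^{-1}\le M(y)\le C\ \text{ for large }y,\qquad\int_1^\infty\frac{\mu(d\eta)}{\eta}=\infty .\tag{A.15}$$

**Step 5. Validity makes an explicit test nearly Bayes.** For $|w|\le\log\eta$ we have $f_\eta(\eta+w)=\phi(w)\{1+w^3/(2\eta)+O(\eta^{-3/2})\}$. Hence, uniformly in $w$,
$$Q_\eta(Y\le\eta+w)=\Phi(w)-\frac{(w^2+2)\phi(w)}{2\eta}+O(\eta^{-3/2}).\tag{A.16}$$
Put $b_t(\tau)=\tau+z_t+(z_t^2+2)/(2\tau)$, so that $Q_\tau(Y\le b_t)=t+O(\tau^{-3/2})$. Let
$$\Psi_t(\tau)=(1-t)\int_{y\le b_t}M_\le\,dy+t\int_{y>b_t}M_>\,dy .$$
Clearly $R_u^\circ\le\Psi_u$. We need a reverse inequality at level $v$.

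Let $\Delta(y)=vM_>(y)-(1-v)M_\le(y)$ and $\Delta^*(\tau)=\Delta(b_v(\tau))$. By the monotone likelihood ratio, both $\Delta/f_\tau$ and $\Delta/M$ are nonincreasing in $y$. The first fact gives
$$\Psi_v-R_v^\circ=\int_{y\le b_v}\Delta_-\,dy+\int_{y>b_v}\Delta_+\,dy\le\frac{|\Delta^*|}{f_\tau(b_v)}\le C|\Delta^*|.\tag{A.17}$$

We claim that $\Delta^*(\tau)\ge-\tau^{-4/3}$ for large $\tau$. Suppose not. By (A.10), $\Delta$ is bounded and Lipschitz near $b_v$, uniformly in $\tau$. Together with (A.15) and the monotonicity of $\Delta/M$, this gives a constant $\epsilon_1>0$ such that
$$\Delta(y)\le-\epsilon_1|\Delta^*|\quad\text{for all }y\ge b_v-\epsilon_1|\Delta^*| .$$
By (A.13), we then have $F_c>v$ on the event $\mathcal W\cap\{Y\ge b_v-\epsilon_1|\Delta^*|,\ \phi(\xi)\ge\tau^{-3/2}\}$. This event has $P_c$-probability at least
$$1-v+|\Delta^*|/C-O(\tau^{-3/2})>1-v,$$
which contradicts Lemma 1.

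Next, $\Delta^*(\tau)=\int\{1(\tau>\eta)-(1-v)\}f_\eta(b_v(\tau))\,\mu(d\eta)$. The kernel has Gaussian decay in $|\tau-\eta|$. Since $b_v'(\tau)=1+O(\tau^{-2})$, its integral over $\tau$ is
$$Q_\eta(Y>b_v(\eta))-(1-v)+O(\eta^{-2})=O(\eta^{-3/2}).$$
By (A.10), $\int_{N_0}^N\Delta^*d\tau=O(1)$ as $N\to\infty$, for a fixed large $N_0$. The claim gives $|\Delta^*|\le\Delta^*+2\tau^{-4/3}$, so
$$\int_{N_0}^\infty|\Delta^*(\tau)|\,d\tau<\infty .\tag{A.18}$$

**Step 6. $D$ is positive somewhere.** Write $\Psi_t(\tau)=\int\mathcal K_t(\tau,\eta)\,\mu(d\eta)$, where
$$\mathcal K_t(\tau,\eta)=\begin{cases}(1-t)\,Q_\eta(Y\le b_t(\tau)),&\tau\le\eta,\\ t\,Q_\eta(Y>b_t(\tau)),&\tau>\eta.\end{cases}$$
This kernel also has Gaussian decay in $|\tau-\eta|$. With $s=\tau-\eta+z_t$ and $|\tau-\eta|\le\log\eta$, (A.16) gives
$$Q_\eta(Y\le b_t(\tau))=\Phi(s)+\frac{(z_t^2-s^2)\phi(s)}{2\eta}+O(\eta^{-3/2}).$$
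Integration by parts gives
$$(1-t)\int_{-\infty}^{z_t}\Phi+t\int_{z_t}^\infty(1-\Phi)=\phi_t,\qquad\int(1\{s\le z_t\}-t)(z_t^2-s^2)\phi(s)\,ds=z_t\phi_t .$$
So $\int\mathcal K_t\,d\tau=\phi_t\{1+z_t/(2\eta)\}+O(\eta^{-4/3})$. By (A.10),
$$\frac1{\phi_t}\int_{N_0}^N\Psi_t\,d\tau=\mu([N_0,N])+\frac{z_t}2\int_{[N_0,N]}\frac{\mu(d\eta)}\eta+O(1).$$
Combining this with $R_u^\circ\le\Psi_u$, (A.14), (A.17) and (A.18), we obtain
$$\int_{N_0}^ND(-\tau^2/2)\,d\tau\ge\frac{z_v-z_u}2\int_{[N_0,N]}\frac{\mu(d\eta)}\eta-O(1).$$
The right side tends to infinity by (A.15). This contradicts Step 3. ∎

### A.3 Proof of Theorem 2, zero or two

**Step 1. Extreme posteriors come from a thin set of data.** By (B.1), as $j\to0$, the $P_0$-density of $(X,J)$ is
$$(1+O(j))\,\frac{a^{3/2}}{\sqrt2\,\pi j^2}\,e^{-a^2/(2j)},\quad\text{uniformly in }x.\tag{A.19}$$
Hence the set $\mathcal N=\{X^2\le J^{2/3}\}$ satisfies $P_0(\mathcal N\mid J=j)\to1$.

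Call a function $U(s,j)\ge0$ on $s\ge-1/2$ *regular* if it is nonincreasing in $s$ and bounded on $\{j\ge j_0\}$ for every $j_0>0$. For such $U$, the event $\{U>w\}$ forces $J\to0$ as $w\to\infty$. Given $J$, this event is a lower set in $X^2$, so conditioning on it can only make $\mathcal N$ more likely. Thus
$$P_0(U>w,\ \mathcal N)=(1+o(1))\,P_0(U>w).\tag{A.20}$$

Put $n(U)=\limsup_{w\to\infty}wP_0(U>w)$. Suppose $U$ and $U'$ are regular, $0<\kappa<\infty$, and $U=(\kappa+o(1))U'+O(1)$ uniformly on $\mathcal N$ as $j\to0$. Then (A.20) gives $n(U)=\kappa\,n(U')$.

Take $c<0$ so negative that $\Pi([c,-c])>0$. The posterior odds $U_c=m_{<c}/m_{\ge c}$ are nonincreasing in $s$. They are also bounded on $\{j\ge j_0\}$, because at $s=-1/2$ the numerator is $O(e^{-c^2j/2})$ and the denominator is at least $e^{-c^2j/2}/C$. So $U_c$ is regular.

Moreover, $L_c\le e^{-c/2}$ everywhere, and $L_c\to e^{-c/2}$ on $\mathcal N$ as $j\to0$. Since $r(c,\beta)=P_c\{U_c>(1-\beta)/\beta\}$, it follows that
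$$\Gamma(c)=e^{-c/2}\,n(U_c).\tag{A.21}$$

**Step 2. Dependence on $c$.** Let $g(c)=\int_{\theta\ge c}e^{-\theta/2}\,\Pi(d\theta)$.

If $g(0)=\infty$, Fatou's lemma gives $m_{\ge c}\to\infty$ uniformly on $\mathcal N$. Changing $c$ alters the numerator and denominator of $U_c$ by bounded amounts. So $n(U_c)$ does not depend on $c$, and (A.21) proves the dichotomy.

Now let $g(0)<\infty$. On $\mathcal N$,
$$L_\theta\,e^{\theta/2}=\exp(\theta x^2/2-\theta^2j/2)\le\exp(j^{1/3}/8).$$
Dominated convergence gives $m_{\ge c}\to g(c)$. Also $m_{\le0}$ is regular, and $m_{\le0}-m_{<c}$ is bounded. With $n_0=n(m_{\le0})$, we obtain
$$\Gamma(c)=n_0\,e^{-c/2}/g(c).\tag{A.22}$$
The dichotomy is immediate if $n_0$ is zero or infinite.

**Step 3. The constant two.** Let $0<n_0<\infty$, and suppose $\Gamma(c)\le K$ for all sufficiently negative $c\in\mathcal C$. By (A.22) and monotonicity of $g$, we have $e^{c/2}g(c)\ge n_0/K$ for all sufficiently negative $c$. Fubini's theorem gives $\int_{-k}^0e^{c/2}g(c)\,dc\le2\Pi([-k,0])+2g(0)$. Therefore
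$$\Pi([-k,0])\ge\frac{n_0k}{2K}-O(1).\tag{A.23}$$

For an upper bound, note that $S\to-1/2$ and $kJ\to1/2$ in $P_{-k}$-probability. So there are events $\mathcal E_k$ with $P_{-k}(\mathcal E_k)\to1$ on which $\log L_\theta=k/4+o(k)$, uniformly in $\theta\in[-k-1,-k]$. Then $P_0(\mathcal E_k)\ge e^{-k/4-o(k)}$, and on $\mathcal E_k$,
$$m_{\le0}\ge\Pi([-k-1,-k])\,e^{k/4-o(k)}.$$
Since $n_0<\infty$, this implies $\Pi([-k-1,-k])\le e^{o(k)}$.

Consequently $m_{\le0}\le C_\epsilon\exp\{(1/2+\epsilon)^2/(2J)\}$ for every $\epsilon>0$. Fix $b>1/4$ and put $w_k=e^{bk}$. The last bound shows that $P_\theta(m_{\le0}\le w_k)\to1$, uniformly in $\theta\in[-k,0]$. Thus
$$(1-o(1))\,\Pi([-k,0])\le E_0[m_{\le0};\ m_{\le0}\le w_k]\le\int_0^{w_k}P_0(m_{\le0}>w)\,dw\le(n_0+o(1))\,bk .$$
Comparing with (A.23) and letting $b\downarrow1/4$ gives $K\ge2$.

**Step 4. The flat prior.** Here $U_c$ is regular for every $c\le0$, and $g(c)=2e^{-c/2}$. By (A.22), $\Gamma$ is constant on $c\le0$. For $\beta=\Phi(-z)$, we have $r(0,\beta)=P_0(S<-z\sqrt J)$. Integrating (A.19) over $j<(1-x^2)^2/(4z^2)$ and applying Laplace's method gives, as $z\to\infty$,
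$$r(0,\beta)\sim\int_{-1}^1\frac{\sqrt2}{\pi\sqrt a}\exp\Big\{-\frac{z^2}2\Big(\frac{1+x^2}{1-x^2}\Big)^2\Big\}dx\sim\frac{2\phi(z)}z\sim2\beta .\qquad∎$$

### A.4 Proof of Theorem 3, nuisance parameters

**Step 1. A limit prior.** By Assumption 2.2, there is a closed ball $\mathcal B$ that, for large $T$, has posterior mass above $1/2$ with probability above $3/4$. Normalize the priors so that $\Pi_T(\mathcal B)=1$.

On any larger ball, the likelihood ratio is bounded above and away from zero in probability. So the prior mass of that ball stays bounded. Along a subsequence, $\Pi_T$ therefore converges vaguely to a nonzero measure $\Pi$.

By Assumption 2.1, integrals of the likelihood ratio against compactly supported continuous functions converge in law, jointly with $(S_T,J_T,V_T)$. By Assumption 2.2, the limit posterior is almost surely proper, and the posteriors converge to it in law. Given $V=w$, its $\theta$-marginal is the posterior in the experiment of Section 2 under
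$$\Pi^w(d\theta)=\int_h e^{h'w-|h|^2/2}\,\Pi(d\theta,dh).$$
Since $J$ takes arbitrarily small values, $\Pi^w$ satisfies Assumption 1 for almost every $w$.

For all but countably many $c$, we have $\Pi(\{c\}\times\mathbb R^d)=0$. The limit of the posterior probability of $\{\theta\le c\}$ has no atom in $(0,1)$, because it is either identically $0$ or $1$ or strictly decreasing in $S$. Le Cam's third lemma then gives, for these $c$,
$$\ell_T(c,h,\alpha)\to E\,\ell^V(c,\alpha),\qquad r_T(c,h,\beta)\to E\,r^V(c,\beta),\qquad V\sim N(h,I_d).$$
Here $\ell^w$ and $r^w$ are the tail errors under $\Pi^w$.

**Step 2. Reduction to one parameter.** In case (a), $\Pi$ is the product of a measure in $\theta$ and Lebesgue measure in $h$. So $\Pi^w$ does not depend on $w$, up to scale, and Theorem 1 applies.

In case (b), the family $N(h,I_d)$ is complete. If the limits equal their nominal values for all $h$, then $\ell^w$ and $r^w$ equal those values for almost every $w$. A single null set serves for a countable dense set of $c$ and countably many levels, and monotonicity extends the equality from rational levels to all levels. The first assertion of (b) now follows from Theorem 1. For the second, we would have $\Gamma=1$ on a dense subset of $c\le0$, contrary to Theorem 2. ∎

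# Supplementary Appendix

## B Auxiliary lemmas

**Lemma B.1.** *Let $a=(1+X^2)/2$ and $\Lambda=a/J$. Put $\chi_\theta(x)=e^{-\theta}$ for $\theta\ge0$ and $\chi_\theta(x)=e^{\theta x^2}$ for $\theta<0$. There is $\lambda_0\ge1$ such that, on $\lambda\ge\lambda_0$, the $P_\theta$-density of $(X,\Lambda)$ is*
$$p_\theta(x,\lambda)=\frac{\sqrt a}{\sqrt2\,\pi}\,H(x,\lambda)\exp\Big\{-\frac{a(\lambda-|\theta|)^2}{2\lambda}\Big\}\chi_\theta(x),\tag{B.1}$$
*where $H$ does not depend on $\theta$ and satisfies*
$$H\le C\exp(-x^2e^{-2\lambda}),\qquad|H-1|\le C/\lambda\ \text{ if }\ x^2\le e^{2\lambda}/\lambda^3 .\tag{B.2}$$
*For $\theta\neq0$, put $Z=\sqrt{a/\Lambda}\,(\Lambda-|\theta|)$. On $\lambda\ge\lambda_0$, the density of $(X,Z)$ is*
$$\sqrt{\lambda/\pi}\;H\,\frac{2\lambda}{\lambda+|\theta|}\,\phi(z)\,\chi_\theta(x),\qquad\text{and}\qquad\big|\sqrt\lambda-\sqrt{|\theta|}\big|\le|z|/\sqrt a .\tag{B.3}$$
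*Moreover, $P_\theta(\Lambda<\lambda_0)\le Ce^{-\theta^2/C}$ for all $\theta$. For $\theta\ge1$,*
$$P_\theta(J\le1)\le C\theta e^{-\theta},\qquad P_\theta(|X|\le1)\le C\sqrt\theta\,e^{-\theta}.\tag{B.4}$$
*Under $P_{-k}$, the variables $(\Lambda-k)/\sqrt k$ and $kX^2$ are tight as $k\to\infty$.*

*Proof.* **Step 1.** The Cameron–Martin formula (Borodin and Salminen, 2002, formula 1.9.7 for Brownian motion) states that
$$E_0[e^{-w^2J/2};\ X\in dx]=\sqrt{\frac{w}{2\pi\sinh w}}\;e^{-x^2w\coth(w)/2}\,dx .$$
With $\psi(w)=w/(e^{2w}-1)$, the right side is $\sqrt{w/\pi}\,(1-e^{-2w})^{-1/2}e^{-aw-x^2\psi(w)}dx$. This expression is analytic in $\operatorname{Re}w>0$.

Invert the Laplace transform at $J=j$, and move the contour from $\operatorname{Re}w^2=\lambda^2$ to $\operatorname{Re}w=\lambda=a/j$. The connecting segments contribute nothing in the limit. Indeed, $e^{w^2j/2}$ has Gaussian decay where $\operatorname{Re}w\le|\operatorname{Im}w|/2$, and $e^{-aw}$ decays exponentially on the rest.

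On the new contour, $w=\lambda+i\omega$ and $w^2j/2-aw=-a\lambda/2-a\omega^2/(2\lambda)$. This gives (B.1) for $\theta=0$, with
$$H=E\big[(1+i\Omega/\lambda)^{3/2}(1-e^{-2w})^{-1/2}e^{-x^2\psi(w)}\big],\qquad w=\lambda+i\Omega,\quad\Omega\sim N(0,\lambda/a).$$
Multiplying by $L_\theta=\exp\{\theta(a-1)-\theta^2a/(2\lambda)\}$ and completing the square gives (B.1) for all $\theta$.

**Step 2.** We have $|\psi(w)|\le2(\lambda+|\Omega|)e^{-2\lambda}$, $E\Omega=0$ and $E\Omega^2/\lambda^2\le2/\lambda$. A Taylor expansion gives the second bound in (B.2).

For the first bound, note that
$$\operatorname{Re}\psi(\lambda+i\omega)\ge\psi(\lambda)-C\lambda e^{-2\lambda}\omega^2 .$$
This follows from Taylor's formula for $|\omega|\le1$, and from the bound on $|\psi|$ otherwise. For large $\lambda_0$, we have $Cx^2\lambda e^{-2\lambda}\le a/(4\lambda)$, so the Gaussian weight absorbs the last term. Since $\psi(\lambda)\ge e^{-2\lambda}$, the bound follows.

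**Step 3.** Formula (B.3) is a change of variables, the usual one for inverse Gaussian laws (Shuster, 1968). If $\Lambda<\lambda_0$ and $|\theta|\ge4\lambda_0$, then $L_\theta\le e^{-\theta^2/(8\lambda_0)}$, which bounds $P_\theta(\Lambda<\lambda_0)$.

If $J\le1$, then $x^2\le2\lambda\le2(\sqrt\theta+\sqrt2|z|)^2$. Integrating (B.3) over this set gives the first bound in (B.4). The second holds because $X\sim N(0,(e^{2\theta}-1)/(2\theta))$. Tightness follows from (B.3) and this normal law. ∎

**Lemma B.2.** *Suppose that, along a sequence $T\to\infty$, the priors $\Pi_T$ satisfy*
$$\inf_{c\le0}\ \liminf_T\ \{1-\ell_T(c,\alpha_0)-r_T(c,\beta_0)\}>0$$
*for some $\alpha_0,\beta_0\in(0,1)$. Then there are a subsequence and a prior $\Pi$ such that $\ell_T(c,\alpha)\to\ell(c,\alpha)$ and $r_T(c,\alpha)\to r(c,\alpha)$ for every $\alpha\in(0,1)$ and every $c$ that is not an atom of $\Pi$.*

*Proof.* **Step 1.** We first show that the law of $(S_T,J_T)$ converges in total variation. Under $c=0$, take $y_t=\sqrt T\,W(t/T)$. Write
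$$W(r)=W^\circ(r)+\xi_1r+\xi_2\sqrt2\sin(\pi r)/\pi,$$
where $\xi_1,\xi_2$ are independent standard normal variables, independent of $W^\circ$.

Given $W^\circ$, the pair $(S_T,J_T)$ is a quadratic polynomial map of $(\xi_1,\xi_2)$. Its coefficients converge in probability to those of $(S,J)$. The limit map has Jacobian determinant proportional to $\xi_1\int_0^1W(r)\sin(\pi r)\,dr$, which is nonzero almost everywhere. Changing variables on small balls where the limit map is invertible gives convergence in total variation, conditionally and hence unconditionally. Multiplying by $L_c$ extends this to every $c$.

**Step 2.** Fix $j_0>0$. Since $J\to0$ in $P_c$-probability as $c\to-\infty$, we can choose $c$ such that $P_c(J\ge j_0)$ is less than half the infimum in the hypothesis.

Let $\mathcal A_T$ be the set of $(s,j)$ at which the credible interval with levels $\alpha_0,\beta_0$ retains $c$. By Step 1 and absolute continuity, $\mathcal A_T$ meets a fixed compact subset of $\mathbb R\times(0,j_0)$ in a set of Lebesgue measure bounded away from zero. By Fubini's theorem, this intersection contains two points $(s_T\pm d_T,j_T)$, with $d_T>0$ bounded away from zero.

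Let $E^\circ$ denote posterior expectation at the midpoint $(s_T,j_T)$. The posteriors at the two points are tilts of the midpoint posterior by $e^{\pm d_T(\theta-c)}$. The first gives mass at least $\alpha_0$ to $\{\theta\le c\}$, and the second gives mass at least $\beta_0$ to $\{\theta\ge c\}$. Therefore
$$E^\circ e^{d_T(\theta-c)}\le1/\alpha_0,\qquad E^\circ e^{-d_T(\theta-c)}\le1/\beta_0 .$$
So the midpoint posterior has mass at least $1/2$ on a fixed interval $[-M,M]$. Since $s_T$ is bounded and $j_T<j_0$,
$$\int e^{-j_0\theta^2}\Pi_T(d\theta)\le C\,\Pi_T([-M,M]),$$
where $C$ and $M$ depend on $j_0$ but not on $T$.

**Step 3.** Normalize so that $\int e^{-\theta^2}\Pi_T(d\theta)=1$. By Step 2, $\int e^{-j_0\theta^2}\Pi_T(d\theta)$ is then bounded for every $j_0>0$. So a subsequence converges vaguely to a nonzero measure $\Pi$ satisfying Assumption 1, and the posteriors converge weakly at every $(s,j)$ with $j>0$.

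If $c$ is not an atom of $\Pi$, the posterior probabilities of $\{\theta\le c\}$ and $\{\theta\ge c\}$ converge. Their limits are either identically $0$ or $1$ or strictly monotone in $s$. They therefore equal $\alpha$ only on a Lebesgue null set. Step 1 and dominated convergence complete the proof. ∎
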